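\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{Short Proofs of the Meta-Theorems for Vertex Integrity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lampis and Mitsou showed that on graphs of vertex integrity $k$, First-Order
(FO) and Monadic Second-Order (MSO) sentences with $q$ quantifiers can be
decided in time $2^{O(k^2q+q\log q)}+n^{O(1)}$ and
$2^{2^{O(k^2+kq)}}+n^{O(1)}$ respectively, and that the quadratic dependence on
$k$ is necessary under the Exponential Time Hypothesis. We give simpler proofs
of all four statements. The two algorithms come from a single induction, and
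they never compute an optimal separator. The two lower bounds come from a
construction with one kind of gadget, a complete bipartite graph for each edge
of the input. It needs neither vertex gadgets nor a binary encoding.
\end{abstract}

\section{Introduction}

Algorithmic meta-theorems give one algorithm for every problem that can be
written in a given logic. The best known is Courcelle's theorem
\cite{Courcelle90} for MSO logic on graphs of bounded treewidth. Its dependence
on the formula is non-elementary, and under standard assumptions this is
necessary already on trees \cite{FrickG04}. Better bounds are available for
more restrictive parameters. For vertex cover, one exponential suffices for FO
and two for MSO \cite{Lampis12}. For tree-depth, one obtains a tower whose
height depends only on the parameter \cite{GajarskyH15}.

Vertex integrity lies between these two parameters. It is small when deleting a
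few vertices leaves only small components. Lampis and Mitsou \cite{LampisM24}
gave FO and MSO model-checking algorithms for it, together with lower bounds
that match their dependence on the parameter. The purpose of this paper is to
obtain their theorems with less work.

\subparagraph*{Our results} We reprove the following statements of
\cite{LampisM24}, for graphs with $n$ vertices and vertex integrity $k$, and
sentences with $q$ quantifiers.
\begin{enumerate}
\item FO model-checking takes time $2^{O(k^2q+q\log q)}+n^{O(1)}$.
\item MSO model-checking takes time $2^{2^{O(k^2+kq)}}+n^{O(1)}$. We also obtain
the finer bound that counts vertex and set quantifiers separately.
\item Under the Exponential Time Hypothesis (ETH), FO model-checking has no
$2^{o(k^2q)}n^{O(1)}$ algorithm, and some fixed MSO sentence has no
$2^{2^{o(k^2)}}n^{O(1)}$ algorithm.
\end{enumerate}

The algorithms of \cite{LampisM24} find an optimal separator, using a kernel of
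Drange et al.\ \cite{DrangeDH16} followed by exhaustive search, and then discard
repeated components. This is justified by one lemma for FO and another for MSO.
Each has two directions, and each uses automorphisms to exchange components. We
drop the search for the separator, because the vertices of degree at least $k$
serve equally well. We replace the two lemmas by a single statement about the
number of copies of a vertex set. Its proof treats adding a copy and removing a
copy in the same step, and it involves no exchange argument.

The lower bounds change more. The construction of \cite{LampisM24} has gadgets
for vertices and for edges. It orders their vertices by a matching to the
separator, writes indices in binary, and tells five kinds of vertices apart by
counting attached leaves. We name each vertex of the input by an unordered
family of subsets of the separator, and we replace each edge by a complete
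bipartite graph between the two families. Every vertex of this gadget then reads
a whole name from its own neighborhood, so the only thing a formula has to
recognize is the separator.

The only outside result we use is the ETH lower bound for \textsc{3-Coloring}.

\subparagraph*{Related work} Kernelizing by deleting repeated parts, and the
pigeonhole step for set quantifiers, are not new. They are the core of
\cite{Lampis12,GajarskyH15,LampisM24}, and Lemma~\ref{lem:copies} is a
streamlined form of that argument. The observation on degrees, and the way we
count components with it, come from the kernel of \cite{DrangeDH16} for
computing vertex integrity. Storing $k^2$ bits in the edges between a component
and the separator is the idea of \cite{LampisM24}, and our clique and coloring
sentences are essentially theirs. Comparing nested sets by a short FO formula
appears in \cite{FrickG04}, and equal-sized sets are used as names across a
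small separator in \cite{FoucaudGKLMST24}. We have not seen the bipartite gadget
used in this way before. For richer logics on graphs of small vertex integrity
see Gima and Otachi \cite{GimaO22}, and for fine-grained bounds for treewidth
see Lokshtanov et al.\ \cite{LokshtanovPSXZ26}.

Manuscripts claiming to refute the ETH have recently appeared; see
\cite{MIT26,Kumabe26} for discussion. We neither use nor assess these claims. We
state each lower bound with its explicit consequence for \textsc{3-Coloring},
which is meaningful whatever the status of the ETH.

\section{Definitions and Preliminaries}

Graphs are finite, simple and non-empty. We identify a component with its vertex
set, and logarithms are in base two.

\begin{defi}
A set $S\subseteq V(G)$ is a \emph{$k$-separator} of $G$ if $|S|\le k$ and
$|S|+|C|\le k$ for every component $C$ of $G-S$. The \emph{vertex integrity}
$\iota(G)$ is the least $k$ for which $G$ has a $k$-separator.
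\end{defi}

A vertex outside $S$ has all its neighbors in $S$ or in its own component of
$G-S$. This gives the following.

\begin{obs}\label{obs:degree}
A $k$-separator contains every vertex of degree at least $k$.
\end{obs}

MSO formulas are built from the atoms $x=y$, $x\sim y$ (adjacency) and $x\in X$
using $\neg$, $\lor$, and $\exists$ over vertices and over vertex sets. The other
connectives and $\forall$ are abbreviations. FO formulas are those without set
variables. Every sentence contains an atom, and so has at least one vertex
quantifier. As in \cite{LampisM24}, running times omit a factor polynomial in
the length of the formula.

An \emph{assigned graph} is a graph together with values for some variables. A
vertex is \emph{named} if it is the value of a vertex variable. We identify
isomorphic assigned graphs, since they satisfy the same formulas.

\begin{defi}
Let $C$ be a set of unnamed vertices of an assigned graph $A$, and let $m\ge1$.
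We obtain $A(C,m)$ from $A$ by replacing $C$ with $m$ disjoint copies. Each copy
inherits from $C$ its internal edges, its edges to $V(A)\setminus C$, and the
membership of its vertices in the assigned sets. There are no edges between
different copies.
\end{defi}

The ETH asserts that \textsc{3-SAT} on $N$ variables has no $2^{o(N)}$
algorithm. It implies that \textsc{3-Coloring} on $N$-vertex graphs has no
$2^{o(N)}$ algorithm \cite{ImpagliazzoPZ01}.

\section{Algorithms for FO and MSO Model-Checking}

This section proves the two upper bounds.

\begin{thm}\label{thm:FO}
Given a graph $G$ with $\iota(G)\le k$ and an FO sentence $\phi$ with at most $q$
quantifiers, we can decide whether $G\models\phi$ in time
$(2^{O(k^2)}\cdot q)^q+|G|^{O(1)}$.
\end{thm}

\begin{thm}\label{thm:MSO}
Given a graph $G$ with $\iota(G)\le k$ and an MSO sentence $\phi$ with at most
$q_1$ vertex quantifiers and at most $q_2$ set quantifiers, we can decide
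whether $G\models\phi$ in time
$\bigl(2^{2^{O(k^2+kq_2)}}\cdot q_1\bigr)^{q_1}+|G|^{O(1)}$.
\end{thm}

Lemma~\ref{lem:copies} says that a formula cannot count copies beyond a certain
threshold. The reason is that after any quantifier a large group of copies is
still identical, and we can add or remove a copy within that group.
Lemma~\ref{lem:kernel} turns this into a kernel, on which we evaluate the
sentence by brute force.

\begin{lem}\label{lem:copies}
Let $\phi$ be a formula with at most $a$ vertex quantifiers and at most $b$ set
quantifiers. Let $A$ be an assigned graph that gives values to the free
variables of $\phi$, and let $C$ be a set of unnamed vertices of $A$. Then
$\phi$ has the same truth value in $A(C,m)$ for all $m\ge t:=(a+1)2^{b|C|}$.
\end{lem}

\begin{proof}
We use induction on $\phi$. An atom speaks only about named vertices, and these
are not copied. The claim clearly passes to negations and disjunctions. So let
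$\phi=\exists z\,\psi$, where after renaming $z$ has no value in $A$. Let
$t'\ge1$ be the threshold for $\psi$, obtained by decreasing $a$ or $b$ by one.
It suffices to show that if $A(C,m)\models\phi$, $d\in\{-1,1\}$ and
$m,m+d\ge t$, then $A(C,m+d)\models\phi$.

Give $z$ a value in $A(C,m)$ that makes $\psi$ true, and call the resulting
assigned graph $B$. We select $r$ copies of $C$ that are still unnamed and
identical in $B$.
\begin{itemize}
\item If $z$ is a vertex, select all copies that do not contain it. Then
$r\ge m-1$ and $t'\le t-1$.
\item If $z$ is a set, it meets each copy in one of $2^{|C|}$ ways. Select the
copies that it meets in the most frequent way. Then $r\ge m/2^{|C|}$ and
$t'=t/2^{|C|}$.
\end{itemize}
In both cases $r\ge t'$, and $r>t'$ if $m>t$. Since $d=-1$ forces $m>t$, we also
have $r+d\ge t'$.

Now $B=B_0(C_0,r)$, where $C_0$ is one selected copy and $B_0$ is $B$ without the
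other selected copies. By induction $B_0(C_0,r+d)\models\psi$. Forgetting the
value of $z$ turns this assigned graph into $A(C,m+d)$, which therefore
satisfies $\phi$.
\end{proof}

\begin{lem}\label{lem:kernel}
Given $G$, $k$, $q_1$ and $q_2$ with $\iota(G)\le k$, we can compute in polynomial
time an induced subgraph $G'$ with $O(2^{k^2+kq_2}(q_1+1)k)$ vertices that agrees
with $G$ on all sentences with at most $q_1$ vertex quantifiers and at most
$q_2$ set quantifiers.
\end{lem}

\begin{proof}
Let $D$ be the set of vertices of degree at least $k$, listed in a fixed order.
Call a component $C$ of $G-D$ \emph{small} if $|D|+|C|\le k$. Its \emph{type} is
the adjacency matrix of $G[D\cup C]$, with $D$ listed first and $C$ in an
arbitrary order. There are at most $\sum_{j=1}^k2^{\binom j2}\le2^{k^2}$ types.
To obtain $G'$, for each type that occurs more than $t=(q_1+1)2^{kq_2}$ times,
keep $t$ components of that type and delete the rest. Each such step replaces a
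graph $A(C,m)$ by $A(C,t)$, where $m>t$ and $|C|\le k$. It is therefore safe by
Lemma~\ref{lem:copies}.

To bound the size of $G'$, consider a $k$-separator $S$ of $G$, which the
algorithm does not need to know. By Observation~\ref{obs:degree}, $D\subseteq S$.
The vertices of $S\setminus D$ have degree less than $k$, so they are adjacent
to at most $k(k-1)$ components of $G-S$. These components and $S$ together have
at most $k^2(k-1)+k\le k^3$ vertices. Every other component $C$ of $G-S$ is also
a component of $G-D$, and it is small because $|D|+|C|\le|S|+|C|\le k$. Hence
$G'$ has at most $k^3+k2^{k^2}t$ vertices.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:FO} and~\ref{thm:MSO}]
The kernel $G'$ has $n'=2^{O(k^2+kq_2)}q_1$ vertices. Trying all values of all
quantified variables in $G'$ takes time $2^{q_2n'}(n')^{q_1+O(1)}$. For $q_2=0$
and $q_1=q$ this is $(2^{O(k^2)}q)^q$. In general
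$2^{q_2n'}=\bigl(2^{2^{O(k^2+kq_2)}}\bigr)^{q_1}$, which gives the bound of
Theorem~\ref{thm:MSO}.
\end{proof}

\section{Lower Bounds}

We encode an arbitrary graph $G$ on up to $2^{k^2}$ vertices in a graph $H$ of
vertex integrity $4k$, so that one fixed FO formula recovers the adjacency
relation of $G$. Both lower bounds then follow by writing down the usual
sentences for cliques and for colorings.

\subparagraph*{Construction} Let $k\ge2$, and let $G$ have at most $2^{k^2}$
vertices and at least one edge. Take a set $S$ of $2k$ new vertices. A
\emph{code} is a family of exactly $k$ subsets of $S$. There are
$\binom{4^k}{k}\ge(4^k/k)^k\ge2^{k^2}$ codes, so we can give the vertices $v$ of
$G$ pairwise different codes $F_v$. We build $H$ in two steps.
\begin{enumerate}
\item Start with $S$ as an independent set, and attach $4k$ leaves to each of
its vertices.
\item For each edge $uv$ of $G$, add a \emph{block}: a copy of $K_{k,k}$ with one
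side indexed by $F_u$ and the other by $F_v$. Join the vertex with index
$T\subseteq S$ to the vertices of $T$. If this gives fewer than $2k$ blocks,
repeat one of them until there are $2k$.
\end{enumerate}
The large number of leaves and the repeated blocks serve only to fix the exact
value of $\iota(H)$.

For a vertex $x$ of $H$ define
\[
F(x)=\{N(y)\cap S : xy\text{ is an edge of }H-S\}.
\]
In a block for $uv$, each vertex on the side indexed by $F_u$ sees the whole
opposite side, so it has $F(x)=F_v$, and vice versa. Outside the blocks,
$F(x)=\emptyset$.

\begin{lem}\label{lem:reduction}
There is an FO formula $\phi_{adj}(x,y)$, independent of $G$ and $k$, such that
the following hold.
\begin{enumerate}
\item $H$ can be built in time $2^{O(k^2)}$, and $\iota(H)=4k$.
\item $H\models\phi_{adj}(x,y)$ if and only if $F(x)=F_u$ and $F(y)=F_v$ for some
edge $uv$ of $G$.
\item Let $G^*$ be the graph on $V(H)$ whose edges are defined by $\phi_{adj}$.
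Then $G^*$ is $3$-colorable if and only if $G$ is, and for every $q$ it has a
$q$-clique if and only if $G$ does.
\end{enumerate}
\end{lem}

\begin{proof}
(1) There are at most $2^{2k^2}$ codes, so we can list them all and build $H$ in
the stated time. The set $S$ is a $4k$-separator. A $(4k-1)$-separator would
contain $S$, by Observation~\ref{obs:degree}, and fewer than $2k$ other
vertices. It would therefore have at least $2k$ vertices and miss a whole block,
which has $2k$ vertices. This is impossible.

(2) Renaming bound variables as needed, define
\begin{align*}
\phi_S(s)&:=\exists p\,\forall z\,(z\sim p\leftrightarrow z=s),\\
\phi_E(x,y)&:=x\sim y\land\neg\phi_S(x)\land\neg\phi_S(y),\\
\phi_\subseteq(x,x')&:=\forall y\,\Bigl(\phi_E(x,y)\to\exists y'\,\bigl(\phi_E(x',y')\land
 \forall s\,(\phi_S(s)\to(s\sim y\leftrightarrow s\sim y'))\bigr)\Bigr),\\
\phi_{adj}(x,y)&:=\exists x'\,\exists y'\,\bigl(\phi_E(x',y')\land\phi_\subseteq(x',x)\land\phi_\subseteq(y',y)\bigr).
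\end{align*}
As $k\ge2$, the only vertices of degree one are the leaves of step~1. Hence
$\phi_S$ defines $S$, $\phi_E$ defines the edges of $H-S$, and
$\phi_\subseteq(x,x')$ says that $F(x)\subseteq F(x')$. As $x'y'$ ranges over the
edges of $H-S$, the pair $(F(x'),F(y'))$ ranges over exactly the pairs
$(F_u,F_v)$ with $uv\in E(G)$. Every family $F(\cdot)$ has $k$ elements or none,
so the two inclusions in $\phi_{adj}$ are equalities.

(3) By (2), $G^*$ is a simple graph. Map each $x$ with $F(x)=F_v$ to $v$. In the
other direction, map each non-isolated vertex $v$ of $G$ to some $x$ with
$F(x)=F_v$. All remaining vertices of $G^*$ and $G$ are isolated, and we map them
arbitrarily. By (2), both maps send edges to edges. Such maps send $q$-cliques
to $q$-cliques and pull proper colorings back to proper colorings.
\end{proof}

We can now derive the two lower bounds. In the first, the exponent only needs to
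be $o(k^2q)$ when $k$ and $q$ both tend to infinity.

\begin{thm}\label{thm:hardFO}
Suppose that, given $k$, an $n$-vertex graph of vertex integrity $k$, and an FO
sentence with $q$ quantifiers, model-checking can be done in time
$2^{o(k^2q)}n^{O(1)}$. Then \textsc{3-Coloring} on $N$-vertex graphs can be solved
in time $2^{o(N)}$, and the ETH is false.
\end{thm}

\begin{proof}
We start with the standard reduction to \textsc{Clique}
\cite[Chapter~14]{CyganFKLMPPS15}. Let $G_0$ have $N\ge2$ vertices, and split
them into $q=\lceil\sqrt N\rceil$ groups of size at most $q$. The graph $G$ has a
vertex for each group and each proper $3$-coloring of that group. Two vertices
are adjacent if they belong to different groups and the union of their colorings
is proper. Then $G$ has a $q$-clique if and only if $G_0$ is $3$-colorable.

If $G$ has no edge, reject. Otherwise build $H$ with $k=\lceil2\sqrt q\rceil$,
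which is possible because $|V(G)|\le q3^q\le2^{k^2}$. The sentence
\[
\exists x_1\cdots\exists x_q\,\forall y\,\forall z\,
\Bigl(\Bigl(\bigvee_{i<j}(y=x_i\land z=x_j)\Bigr)\to\phi_{adj}(y,z)\Bigr)
\]
holds in $H$ if and only if $G^*$ has a $q$-clique, and by
Lemma~\ref{lem:reduction} this happens if and only if $G$ has one. The sentence
has length $O(q^2)$ and $q+O(1)$ quantifiers, also when put in prenex form. Since
$\iota(H)^2(q+O(1))=O(N)$ and $H$ is built in time $2^{O(\sqrt N)}$, the total
running time is $2^{o(N)}$.
\end{proof}

\begin{thm}\label{thm:hardMSO}
There is a fixed MSO sentence with the following property. If it can be decided
on $n$-vertex graphs of vertex integrity $k$ in time $2^{2^{o(k^2)}}n^{O(1)}$, then
\textsc{3-Coloring} on $N$-vertex graphs can be solved in time $2^{N^{o(1)}}$, and
the ETH is false.
\end{thm}

\begin{proof}
Let $G$ have $N\ge3$ vertices and at least one edge, and build $H$ with
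$k=\lceil\sqrt{\log N}\rceil$. The sentence
\[
\exists X_1\exists X_2\exists X_3\,\forall x\,\forall y\,
\Bigl(\Bigl(\bigvee_{i=1}^3x\in X_i\Bigr)\land
\Bigl(\phi_{adj}(x,y)\to\bigwedge_{i=1}^3\neg(x\in X_i\land y\in X_i)\Bigr)\Bigr)
\]
holds in $H$ if and only if $G^*$ is $3$-colorable, and by
Lemma~\ref{lem:reduction} this happens if and only if $G$ is. Since
$\iota(H)^2=O(\log N)$ and $H$ is built in time $N^{O(1)}$, the total running time
is $2^{N^{o(1)}}$.
\end{proof}

\section{Conclusions}

We have derived the four theorems of \cite{LampisM24} from one induction, one
degree count and one gadget. The kernel is computed in polynomial time without a
separator in the input, and the reductions do not depend on the ETH. For
example, the proof of Theorem~\ref{thm:hardFO} also turns a
$2^{O((k^2q)^{1-\varepsilon})}n^{O(1)}$ algorithm, for $0<\varepsilon\le1/2$, into
a $2^{O(N^{1-\varepsilon})}$ algorithm for \textsc{3-Coloring}. Like the original
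lower bounds, ours do not address the term $kq_2$ in Theorem~\ref{thm:MSO}. It
would be interesting to know whether an equally small gadget can show that this
term is needed.

\end{document}
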